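\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cond}[Thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mso}{\mathsf{o}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Weighted complete intersections and del Pezzo fibrations]{Birational Mori fiber structures of $\mbQ$-Fano $3$-fold weighted complete intersections linked to del Pezzo fibrations}
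\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the $85$ families of anticanonically embedded $\mbQ$-Fano $3$-fold weighted complete intersections of codimension $2$, five are linked to del Pezzo fibrations of degree $1$ or $2$. Okada constructed these links and left open whether there are further Mori fiber structures. We prove that there are none. The result holds for every quasismooth member of the three families of degree $1$, and for a general member of the two families of degree $2$.
\end{abstract}

\maketitle

\section{Introduction}

The method of maximal singularities goes back to Iskovskikh and Manin \cite{IM}. It is most often used to show that a Fano variety has only one Mori fiber structure, as in \cite{CPR}. When a second structure exists, one has to control the links starting from that one too. Corti and Mella \cite{CM} did so for a pair of Fano $3$-folds. In this paper the second structure is a del Pezzo fibration.

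\begin{Def}
Two Mori fiber spaces are \emph{square birational} if some birational map between them covers a birational map of the bases and is an isomorphism on generic fibers. A variety is \emph{birationally birigid} if the Mori fiber spaces birational to it form exactly two square birational classes.
\end{Def}

Iano-Fletcher \cite[16.7]{IF} lists $85$ families of anticanonically embedded $\mbQ$-Fano $3$-fold weighted complete intersections of codimension $2$. Okada \cite{Ok1} sorted them into three sets. General members of the $19$ families in $I_{br}$ are birationally rigid. Those of the $60$ families in $I_F$ are linked to another $\mbQ$-Fano $3$-fold. Those of the families in
\[
I_{dP}=\{2,4,5,11,12,13\}
\]
are linked to a del Pezzo fibration $X'/\mbP^1$. Setting aside Nos.~1, 2 and 3, he determined the maximal centers on a general member $X$, but not those on the target of the link.

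Ahmadinezhad and Zucconi \cite{AZ} later removed the generality assumptions for $18$ families in $I_{br}$, and Okada \cite{Ok2,Ok3} proved birigidity for $35$ families in $I_F$; see the survey \cite{GO}. These results do not concern $I_{dP}$. Grinenko \cite{Gr1} studied nonsingular fibrations of degree $1$ and $2$, including nonrigid ones, but for $i\ne2$ the total space $X'$ is not Gorenstein. The theorems of \cite{Kr,AK,Ok4} on such fibrations are rigidity criteria, whereas $X'$ is not rigid.

We complete \cite[Theorem 1.4]{Ok1} for all the del Pezzo families that it covers.

\begin{Thm}\label{main}
Let $X$ be any quasismooth member of one of the families Nos.~$11$, $12$, $13$, or a general member of one of the families Nos.~$4$, $5$. Then every Mori fiber space birational to $X$ is either isomorphic to $X$ or square birational to $X'/\mbP^1$. Thus $X$ is birationally birigid.
\end{Thm}

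\begin{Cor}
Such an $X$ is birational neither to a conic bundle nor to another $\mbQ$-Fano $3$-fold.
\end{Cor}

The generality assumptions are stated in Condition \ref{cond}. We expect them to be unnecessary, but we have not been able to remove them. As in \cite{Ok1}, we do not treat the family No.~2, for which the same conclusion was conjectured by Grinenko \cite[Example 2.2]{Gr2}.

The proof compares $X'$ with a square birational model $V$ at which the Sarkisov program leaves the fibration. A vanishing theorem helps to bound $(-K_V)^3$ from below, while each modified fiber lowers it by a definite amount. The local estimates refine those of Pukhlikov \cite{Pu} and Corti \cite{Co2}, using the idea of general projections from \cite{dFEM}. Along curves of small degree, a projection replaces the staircase of blowups used in \cite{Pu,Kr,AK}.

\section{Notation and conventions}

We work over $\mbC$ and follow the terminology of \cite{Ok1}. In particular, a $\mbQ$-Fano variety is terminal and $\mbQ$-factorial of Picard number one.

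A \emph{movable system} is a positive rational multiple of a linear system without fixed divisors. Its multiplicities and its square $\mcM^2$ are computed with general members. Prime divisors are identified with their valuations. We write $a(E;V)$ for the discrepancy of $E$ over $V$, which is $0$ if $E$ lies on $V$, and $\ld$ for log discrepancy. We write $F$ for a fiber over $\mbP^1$ or for its class. We set $A=-K_X$ and $B=-K_{X'}$, and $\deg C=(B\cdot C)$ for a $1$-cycle $C$ on $X'$.

\section{Preliminaries}

\subsection{The five families and generality conditions}

Let $X$ be a quasismooth member of a family No.~$i$ in the table, and let $\msp$ be one of the \emph{distinguished} points listed there. The only other singular points are four points of type $\frac12(1,1,1)$ when $i=12$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l|c|c|c}
No. & $X$ & distinguished points & $d$ & $k$ & $(B^3)$\\ \hline
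4 & $X_{4,4}\subset\mbP(1^4,2,3)$ & $\frac13(1,1,2)$ & 1 & 2 & $5/2$\\
5 & $X_{4,4}\subset\mbP(1^3,2^3)$ & $4\times\frac12(1,1,1)$ & 2 & 2 & $3/2$\\
11 & $X_{6,6}\subset\mbP(1^3,2,3,5)$ & $\frac15(1,2,3)$ & 1 & 1 & $7/6$\\
12 & $X_{6,6}\subset\mbP(1^2,2^2,3,4)$ & $\frac14(1,1,3)$ & 2 & 1 & $2/3$\\
13 & $X_{6,6}\subset\mbP(1^2,2,3^3)$ & $4\times\frac13(1,1,2)$ & 3 & 1 & $1/2$
\end{tabular}
\end{center}

We recall the construction of \cite[Section 4.3]{Ok1}, which uses only quasismoothness. We can write
\[
X=(u\xi_0+\Phi_0=u\xi_1+\Phi_1=0),
\]
where $\msp$ is the $u$-vertex, $\xi_0,\xi_1$ have weight $d$, and $\Phi_0,\Phi_1$ do not involve $u$. Substitute $\xi_0=w_0v$ and $\xi_1=w_1v$ in $w_0\Phi_1=w_1\Phi_0$. This defines a quasismooth hypersurface $X'$ in a weighted projective space bundle over $\mbP^1_{w_0,w_1}$. It is a Mori fiber space in del Pezzo surfaces of degree $k$, obtained from the Kawamata blowup of $\msp$ by a flop. The exceptional divisor becomes $D=(v=0)\sim dB-F$.

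The divisor $B$ is nef. The anticanonical morphism $X'\to(\xi_0\Phi_1=\xi_1\Phi_0)$ is an isomorphism outside the \emph{flopping curves} $(v=\Phi_0=\Phi_1=0)$. These are sections lying in the nonsingular locus, so the fibers of $X'$ are reduced as well as irreducible. If $k=2$, the anticanonical morphism is given by $|2B|$.

Put $j=3-k$ and $r=4-k$, so that $jk=2$. Near a fiber $F=(t=0)$, the equation of $X'$ is
\[
c(t)z^2+gz+h=0.
\]
Here $z$ has weight $r$, and $g,h$ are forms depending on $t$ on
\[
P=\mbP^2\quad(k=2),\qquad P=\mbP(1,1,2)_{x_0,x_1,y}\quad(k=1).
\]
For $k=1$, let $c'(t)$ be the coefficient of $y^3$ in $h$, and let $\sigma_0$ be the section given by the base point $x_0=x_1=0$ of the generic fiber. By quasismoothness, $c$ and $c'$ have simple zeros. The corresponding fibers contain the vertices $\msp_z$ and $\msp_y$, of index $r$ and $2$ respectively, and these are all the singular points of $X'$. We denote their Kawamata blowups by $E_z\subset Y_z$ and $E_y\subset Y_y$. For $i\in\{4,11,12\}$, only one fiber contains $\msp_z$.

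Locally over the base, $Y_z$ maps to $P\times\mbA^1_t$, and $-K_{Y_z}$ is the pullback of $\mcO_P(1)$. Over the nonsingular locus of $P$,
\begin{equation}\label{eqYz}
Y_z=(c\,z_1^2+g\,z_0z_1+h\,z_0^2=0)\subset P\times\mbA^1\times\mbP^1 .
\end{equation}
A \emph{ruling} is a curve in $F$ through $\msp_z$ which is projected to a nonsingular point of $P$. It has degree $1/r$.

A fiber is \emph{special} if $k=1$ and it contains both $\msp_y$ and $\msp_z$. There is at most one, because one of $c,c'$ is linear in $w_0,w_1$. Near it the equation reads
\begin{equation}\label{eqsp}
c_0tz^2+c_1ty^3+\ell yz+h_2y^2+g_3z+h_4y+h_6=0,
\end{equation}
with units $c_0(t),c_1(t)$ and forms $\ell,h_2,g_3,h_4,h_6$ in $x_0,x_1$. The special fiber contains the curve $\Gamma=(t=x_0=x_1=0)$ of degree $1/6$. Quasismoothness along $\Gamma$ gives $\ell|_{t=0}\neq0$.

\begin{Cond}\label{cond}
$X$ is quasismooth. If $i=4$, it satisfies condition $(\mathrm C_4)$ of \cite[Condition 3.1]{Ok1}. If $i\in\{4,5\}$, then for each $\msp$ no ruling on $X'$ meets a flopping curve.
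\end{Cond}

The last requirement holds when the conic $g|_{t=0}=0$ avoids the finitely many points of $P$ given by the flopping curves. It therefore holds for a general $X$. We assume Condition \ref{cond} from now on.

\subsection{Basic tools}

We use inversion of adjunction and the minimal model program as in \cite{KM}. In particular, let $S$ be a nonsingular surface through a nonsingular point $\msq$ of a $3$-fold $Y$. If $(S,\Delta|_S)$ is log canonical at $\msq$, then $\msq$ is not a non-canonical center of $(Y,\Delta)$.

\begin{Thm}[\cite{Ka}]\label{kawamata}
Let $E$ be the Kawamata divisor over a terminal quotient point of index $r$, and let $\mcM$ be a movable system. If $\ord_E\mcM\le1/r$ $($resp.\ $<1/r)$, then the pair is canonical $($resp.\ terminal$)$ in a neighborhood of the point.
\end{Thm}

\begin{Lem}\label{surface}
Let $\mso\in L\subset S$ be a germ of a nonsingular curve on a nonsingular surface, and $\nu$ a divisorial valuation centered at $\mso$. Put $c=\nu(L)$ and $b=\ld(\nu)-c>0$. Then $\nu(\Delta)\le b(\Delta\cdot L)_{\mso}$ for every effective $\Delta$ not containing $L$. Moreover $(\mcN^2)_{\mso}\ge\nu(\mcN)^2/(bc)$ for every movable system $\mcN$.
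\end{Lem}

\begin{proof}
The first inequality is inversion of adjunction. By \cite[Theorem 3.1]{Co2}, if $\alpha\geq0$ and $(S,(1-\alpha)L+\kappa\mcN)$ is not log canonical, then $\kappa^2(\mcN^2)_{\mso}>4\alpha$. Apply this with $\alpha=b/c$ and any $\kappa>2b/\nu(\mcN)$.
\end{proof}

\begin{Lem}\label{notbig}
Let $R$ be an effective $\mbQ$-Cartier divisor on an irreducible projective surface. If $(R\cdot C)\le0$ for every component $C$ of $R$, then $R$ is not big.
\end{Lem}

\begin{proof}
On a resolution, the positive part $R_+$ of the Zariski decomposition is supported on $R$. Hence $(R_+^2)=(R_+\cdot R)\le0$.
\end{proof}

\subsection{Structure of the proof}

\begin{Def}
A \emph{model} is a Mori fiber space $V/\mbP^1$ together with an identification of its generic fiber with that of $X'/\mbP^1$. It is an \emph{exit model} if it carries a movable system $\mcM_\flat\equiv-K_V-\varepsilon F$, with $\varepsilon>0$, such that $(V,\mcM_\flat)$ is canonical.
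\end{Def}

\begin{Thm}\label{thm}
\begin{enumerate}
\item[(a)] Let $\mcM\equiv A$ be a movable system such that $(X,\mcM)$ is not canonical. Then some divisor of negative discrepancy for $(X,\mcM)$ is extracted by a Sarkisov link from $X$ to $X$ or to a model.
\item[(b)] A Sarkisov link of type III or IV from an exit model ends at $X$ or at a model.
\end{enumerate}
\end{Thm}

We first deduce Theorem \ref{main}. Corti's algorithm \cite{Co1} factors a birational map to a Mori fiber space $U$ into finitely many links, along which the quasi-effective threshold does not increase. At a model, it takes a link of type III or IV only if the model is an exit model. Its other links lead to models. Indeed, a del Pezzo surface of degree at most $2$ and Picard number one over $\mbC(t)$ is birational to no other Mori fiber space over $\mbC(t)$ \cite{Is}.

Suppose that $U$ is neither $X$ nor a model. Choose a map $X\dashrightarrow U$ whose threshold, a positive integer, is minimal. By the Noether--Fano inequality, (a) applies. The link in (a) strictly lowers the threshold, since the extracted divisor is relatively ample on its target. If the target is a model, we continue with Corti's algorithm, and by (b) we return to $X$ before reaching $U$. In both cases minimality is contradicted.

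We prove (b) in Sections \ref{sec:comp}--\ref{sec:special} and (a) in Section \ref{sec:X}. To identify the end of a link, we use the following observation.
\begin{enumerate}
\item[$(*)$] The two ends of a link through a variety of Picard number $2$ span its movable cone. So a movable pencil on it which is not big defines the fibration at one of the ends.
\end{enumerate}

\section{Birational involutions}

The fiberwise links in the next lemma appear, for $k=2$, in \cite{AK}.

\begin{Lem}\label{swap}
The fibration attached to any distinguished point of $X$ is a model. Let $F$ be a fiber through $\msp_z$ with $g|_{t=0}\ne0$. Then one of these fibrations is a model whose fibers are those of $X'$, except that $F$ is replaced by $E_z$.
\end{Lem}

\begin{proof}
Let $\gamma$ be the covering involution of $X'\dashrightarrow P\times\mbP^1$. It is regular near the fibers not containing $\msp_z$, and by \eqref{eqYz} it interchanges $F$ and $E_z$. This settles $i\in\{4,11,12\}$.

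Let $i\in\{5,13\}$. Let $W$ be the Kawamata blowup of all four singular points of $X$, with exceptional divisors $E_0,\dots,E_3$, where $E_0$ lies over $\msp$. Then $W\to P$ is a $K$-trivial fibration, so birational automorphisms of $W$ over $P$ are isomorphisms in codimension one. The generic fiber is the base curve of a pencil of quadrics in $\mbP^3$, with hyperplane section $H=E_0+\dots+E_3$. The map to $\mbP^1$ attached to $\msp$ sends a point $x$ to the quadric containing the chord through $x$ and $E_0$, and $\gamma(x)\sim H-2E_0-x$.

Define an involution by $\rho(x)\sim E_2+E_3-x$. Since $(x+E_0)+(\rho(x)+E_1)\sim H$, the two chords lie on the same quadric. So $\rho$ identifies the generic fibers of the fibrations attached to $E_0$ and $E_1$. Moreover $\rho$ interchanges $E_2$ and $E_3$ and sends $E_0$ to $\gamma(E_1)$. It remains to number the points so that $E_1=E_z$.
\end{proof}

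The next involution is of the elliptic type introduced in \cite{CPR}.

\begin{Lem}\label{elliptic}
Let $i\in\{12,13\}$ and let $F$ be a special fiber. Let $\mcV$ be the set of prime divisors on $X'$, with $F$ replaced by $E_y$. There is a birational involution $\iota$ with the following property.
\begin{enumerate}
\item If $i=12$, then $\iota(\mcV)$ is the set of prime divisors on the Kawamata blowup of $X$ at $\msp_y$.
\item If $i=13$, then $\iota(\mcV)=\mcV$, and $\iota$ does not preserve the pencil $|F|$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $t=w_0/w_1$. Then $\xi_0=tv$, where $v=y$ if $i=12$ and $v=z$ if $i=13$. Let $\mcN\equiv B$ be the movable system defining
\[
\pi=(x_0:x_1:\xi_0)\colon X'\dashrightarrow\mbP(1,1,d).
\]
Its base locus is $\Gamma$. By \eqref{eqsp}, $t$ is a unit multiple of $\ell z+h_2+\cdots$ near $\msp_y$, and of $\ell y+g_3+\cdots$ near $\msp_z$. Hence $E_y$ and $E_z$ are crepant for $(X',\mcN)$.

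At the point of index $2$ on $E_z$, take orbifold coordinates $x_0,x_1,\zeta$ with $E_z=(\zeta=0)$. There the section $\xi_0$ becomes $\zeta(\ell+\cdots)$ if $i=12$, and $\ell+\cdots$ if $i=13$. So the Kawamata divisor $E'$ of this point is crepant if $i=12$, and has positive discrepancy if $i=13$. After extracting the crepant divisors, the base locus is the transform of $\Gamma$, and the system has multiplicity $1/d<1$ at its nonsingular points. Thus $(X',\mcN)$ is canonical, and there are no further crepant divisors. Let $\mcD$ consist of the crepant divisors and the divisors on $X'$.

Put $O=E'$ if $i=12$ and $O=E_z$ if $i=13$. Then $\pi|_O$ is $(x_0:x_1:\zeta\ell)$ or $(x_0:x_1:\ell y+g_3)$, so $O$ is a rational section. The generic fiber of $\pi$ is birational to the plane cubic $\xi_0\Phi_1=\xi_1\Phi_0$. It is not rational, because $(X',\mcN)$ is canonical and $K_{X'}+\mcN\equiv0$. Let $\iota$ be the inversion with origin $O$. It preserves $\mcN$, hence the discrepancies of $(X',\mcN)$, and so it permutes $\mcD$.

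Over the generic point of the curve $(\xi_0=0)$, the members of $\mcD$ are the components of the fiber of the minimal elliptic model. If $i=12$, they are $D$, $F$ and $E_z$, and $O$ meets $E_z$. The component group has order $3$, so $\iota$ fixes $E_z$ and interchanges $D$ and $F$. This proves (1).

If $i=13$, the components are $D$ and $F$. So $\iota$ preserves each of them and acts nontrivially on each. In particular $\iota(\mcV)=\mcV$. Suppose that $\iota$ preserves $|F|$. The members of $\mcD$ over $t=0$ are $F,E_y,E_z$, so $\iota$ fixes $E_y$ and is an automorphism of $X'$. It then acts on the fiber $P$ over $t=0$, and the birational maps $E_z\to P$ and $F\dashrightarrow P$ are equivariant. This is impossible, since $\iota$ is trivial on $E_z=O$ but not on $F$.
\end{proof}

\section{Comparison of two models}\label{sec:comp}

Until the end of Section \ref{sec:special}, we fix an exit model $f\colon V\to\mbP^1$. By Lemma \ref{swap}, we may choose $\msp$ and the identification of generic fibers so that
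\begin{equation}\label{normal}
a(E_z;V)\ge a(F;V)\quad\text{whenever $\msp_z\in F$ and $g|_{t=0}\neq0$.}
\end{equation}
Let $\Theta\subset\mbP^1$ be the finite set over which the fibers of $X'$ and $V$ are different valuations. The two models are isomorphic over its complement. If $\Theta=\emptyset$, then $V=X'$ and the link in Theorem \ref{thm}(b) ends at $X$.

For $t\in\Theta$, let $G$ be the reduced fiber of $V$, and put
\[
\nu=\ord_G,\qquad n=\nu(F),\qquad a=a(G;X')>0,\qquad\lambda=a(F;V)>0.
\]
We add a subscript $t$ when needed, and set $l^*=\sum a_t/n_t$.

Take $l_0\gg0$ and a rational multiple $\mcM_V\equiv-K_V+l_0F$ of a very ample system. Let $\mcM$ be its transform on $X'$. Then $\mcM\equiv B+(l_0+\sum\lambda_t)F$. By the negativity lemma,
\begin{equation}\label{crepant}
\ord_E\mcM=a(E;X')-a(E;V)+\lambda\ord_EF
\end{equation}
for every divisor $E$ over $t$. In particular $\nu(\mcM)=a+\lambda n$, so the center of $G$ is a non-canonical center of $(X',\mcM)$.

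Write $\mcM^2=Z^h+\sum_{t\in\Theta}Z_t$, where $Z^h$ is horizontal and $Z_t$ lies over $t$. Define
\[
e_t=\deg Z_t-2k\lambda_t .
\]
The cycle $Z^h$ is the transform of $\mcM_V^2$. Its branches over $t$ therefore meet $G$ transversally at general points, and their coefficients add up to $k/n$.

\begin{Lem}\label{volume}
$(-K_V)^3=(B^3)-\sum e_t-kl^*$.
\end{Lem}

\begin{proof}
We have $(B\cdot\mcM^2)=(B^3)+2k(l_0+\sum\lambda_t)$. The pullback of $B$ to a common resolution pushes forward to $-K_V+l^*F$. Since $\mcM_V^2$ avoids any given curve, $(B\cdot Z^h)=(-K_V)^3+2kl_0+kl^*$. Subtract.
\end{proof}

For a small $\eta>0$, put $\mcM'=(1-\eta)\mcM_\flat$. Then
\begin{equation}\label{ample}
-K_V\equiv\mcM'+H,\qquad\text{with $H$ ample.}
\end{equation}

\begin{Lem}\label{global}
\begin{enumerate}
\item If $-K_V+(l^*-\theta)F$ is nef, then $\sum e_t+k\theta<(B^3)$.
\item Let $C$ be a horizontal curve and $t\in\Theta$. Let $\phi$ be a section of $NB$ near the fiber over $t$ which does not vanish on $C$, and let $(\phi\cdot C)_t$ be its number of zeros on $C$ over $t$. Then
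\[
((-K_V+l^*F)\cdot C)\ge\frac{\nu(\phi)}{Nn}(F\cdot C)+\Bigl(\deg C-\frac{(\phi\cdot C)_t}{N}\Bigr).
\]
In particular $-K_V+l^*F$ is nef. The last bracket is non-negative if $\phi$ is a global section.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By \eqref{ample}, $(-K_V)^2$ is positive on every nonzero nef class. So $(-K_V)^3+k(l^*-\theta)>0$, and Lemma \ref{volume} applies.

(2) The difference $N((-K_V\cdot C)-\deg C)$ is a sum of local terms over $\Theta$. Each can be computed from any local section, by comparing its divisors on $V$ and on $X'$. On $V$, the divisor of $\phi$ is $(\nu(\phi)-Na)G$ plus an effective horizontal divisor. So the term at $t$ is at least $(\nu(\phi)-Na)(F\cdot C)/n-(\phi\cdot C)_t$. At the other points of $\Theta$, use sections of a multiple of $B$ with no zeros on $C$ there.
\end{proof}

\begin{Lem}\label{vanishing}
If $k=2$, then $-K_V+3F$ is nef. If $k=1$, then $H^1(\mbP^1,f_*\mcO_V(-K_V))=0$, and $-K_V+F$ is non-negative on every curve other than $\sigma_0$.
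\end{Lem}

\begin{proof}
Put $\kappa=1+1/k$. On a general fiber, $\mcM'$ has multiplicities at most $1$ and $(\mcM'^2)<k$. We claim that $\kappa\mcM'$ is klt there. Otherwise apply Lemma \ref{surface}, with $L$ general, to a valuation whose value $m$ on $\mcM'$ satisfies $\kappa m\ge b+c$. We get $m\le b$, hence $c\le b/k$. Then $(\mcM'^2)\ge(b+c)^2/(\kappa^2bc)\ge k$, a contradiction.

Let $-K_V+lF$ be nef, and let $l'\ge(2-\kappa)l$ be an integer. By \eqref{ample}, the class $(-K_V+l'F)-(K_V+\kappa\mcM')$ is ample. Nadel vanishing gives a subsheaf of $\mcO_V(-K_V+l'F)$ with $H^1=0$ which agrees with it on the generic fiber. Therefore $H^1(\mbP^1,f_*\mcO_V(-K_V+l'F))=0$. It follows that $|-K_V+(l'+1)F|$ restricts to the complete anticanonical system of a general fiber.

If $k=1$, take $l'=0$. If $k=2$, we have shown that nefness of $-K_V+lF$ implies that of $-K_V+(\lceil l/2\rceil+1)F$. Iterating gives the assertion.
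\end{proof}

\section{Inequalities on multiplicities}

Fix $t\in\Theta$. For a blowup $Y$ of $X'$, let $\mcM_Y$ be the transform of $\mcM$, and let $Z_Y$ be the part of $\mcM_Y^2$ over $t$.

\begin{Prop}\label{local}
\begin{enumerate}
\item Let $Y$ be $X'$ or $Y_y$, and suppose that the center of $G$ is a nonsingular point $\msq\in Y$. Write $a_Y=a(G;Y)$ and $\nu(\mcM_Y)=a_Y+\lambda_Yn$. If $\lambda_Y>0$ and $\mult_{\msq}\mcM_Y\le\kappa\le2$, then
\[
\nu(\mcM_Y)\le\kappa(a_Y-1),\qquad
\mult_{\msq}Z_Y\ge\frac{\kappa^2}{\kappa-1}(1+\lambda_Y)-\frac kn .
\]
\item If the center of $G$ is a nonsingular point $\msq\in X'$ on a ruling, then
\[
j\,e_t\ge2+\frac1r-\frac kn .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
In case (1), let $\pi$ be the identity of the germ of $Y$ at $\msq$. In case (2), put $Y=Y_z$, so that $a_Y=a$ and $\lambda_Y=\lambda$, and let $\pi\colon Y\to P\times\mbA^1$ be the projection. Let $\varphi\colon Y\to\mbA^2$ be $\pi$ followed by a general linear projection in local coordinates at $\pi(\msq)$.

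The restriction $\omega$ of $\nu$ to $\mbA^2$ is a divisorial valuation centered at the origin. Let $p\le n$ be its value on the maximal ideal. Put
\[
s=\ld(\omega)-p\ge p,\qquad b=\ld(\nu)-\ld(\omega),\qquad m=\nu(\mcM_Y),
\]
so that $a_Y=b+s+p-1$. We estimate $\omega(\Delta)$ for the curve germ $\Delta=\varphi_*(\mcM_Y^2)$ in two ways.

\smallskip
\emph{Upper bound.} We claim that
\begin{equation}\label{upper}
\omega(\Delta)\le\min\{s,n\}\,\mult_{\pi(\msq)}\pi_*Z_Y+ksp/n.
\end{equation}
By Lemma \ref{surface}, the value of $\omega$ on a curve is at most $s$ times its multiplicity. The image of $Z^h$ has multiplicity $kp/n$. It remains to show that a curve germ $C\subset(t=0)$ at $\pi(\msq)$ contributes at most $n\mult C$.

Let $\gamma$ be the image under $\pi$ of a general arc transversal to $G$, viewed as a point over a field of Puiseux series. Let $(\chi_1,\chi_2)$ be the projection. There are $\mult C$ points $\gamma_\alpha$ of $C$ over that field with $\chi_1(\gamma_\alpha)=\chi_1(\gamma)$. The equation of the image of $C$ takes the value $\prod_\alpha(\chi_2(\gamma)-\chi_2(\gamma_\alpha))$ at $\gamma$. As $\chi_2$ is general, each factor has the same order as $\gamma-\gamma_\alpha$. This order is at most $\ord(t(\gamma)-t(\gamma_\alpha))=n$, which proves \eqref{upper}.

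\smallskip
\emph{Lower bound.} Write $\omega=c\ord_Q$ for a curve $Q$ on a blowup of $\mbA^2$. Let $S$ be the base change of $\varphi$ to a general small disc transversal to $Q$. Since $\varphi$ is flat,
\[
\omega(\Delta)=c\,(\mcM_Y|_S)^2 .
\]
In both cases $\varphi$ is smooth at $\msq$; for (2) see below. Let $L$ be the component of the central fiber of $S$ through $\msq$. Cutting $G$ with $S$ gives a valuation centered at $\msq$ with value $c$ on $L$, value $m$ on $\mcM_Y$, and log discrepancy $b+c$.

In case (1), Lemma \ref{surface} gives $m\le\kappa b\le\kappa(a_Y-1)$ and
\[
\omega(\Delta)\ge\frac{m^2}{b}\ge\frac{\kappa^2}{\kappa-1}(m-b)=\frac{\kappa^2}{\kappa-1}(s+p-1+\lambda_Yn).
\]
Compare this with \eqref{upper}, dividing the terms that contain $s$ by $s$ and the others by $n$. Since $\kappa^2/(\kappa-1)\ge4>k$, we obtain (1).

In case (2), $L$ is the transform of the ruling. As $Y$ is nonsingular along $L$, the derivatives of \eqref{eqYz} at $\pi(\msq)$ form a base point free system of binary quadrics. So the central fiber of $\varphi$ is the union of $L$ and two branches, which cross $L$ at nodes different from $\msq$. At each node $Y$ has an equation $\zeta_1\zeta_2=\psi$, where $\psi$ is a function of multiplicity one on $\mbA^2$. Since $\omega(\psi)\le s$, we get $-(L^2)_S\ge2c/s$.

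Put $\delta=(\mcM_Y\cdot L)=1/r-\ord_{E_z}\mcM$. Then $0\le\delta\le1/r$ by Lemma \ref{singular} below, whose proof is independent of this one. Write $\mcM_Y|_S=(\alpha/c)L+\mcN$ with $\mcN$ movable. Applying Lemma \ref{surface} to $\mcN$, we find
\begin{align*}
\omega(\Delta)&\ge2\delta\alpha+\frac{2\alpha^2}{s}+\frac{(m-\alpha)^2}{b}
\ge2\delta\alpha+\frac{2\alpha^2}{s}-4\alpha+4(m-b)\\
&\ge s\Bigl(2+2\delta-\frac{\delta^2}2\Bigr)+4(p-1)+4\lambda n .
\end{align*}
A curve on $P$ has multiplicity at most $j$ times its degree at a nonsingular point. Hence \eqref{upper} gives
\[
j(-K_Y\cdot Z_Y)\ge2+2\delta-\delta^2/2+4\lambda-k/n .
\]
Finally, $Z^h$ does not pass through $\msp_z$, and $j(E_z^3)=r^2$. Therefore
\[
j\deg Z_t=j(-K_Y\cdot Z_Y)+r(1/r-\delta)^2,
\]
and (2) follows.
\end{proof}

\section{Exclusion of singular points and curves}

We keep $t\in\Theta$ fixed. The argument at $\msp_y$ in the next lemma is taken from \cite{Ok4}.

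\begin{Lem}\label{singular}
The pair $(X',\mcM)$ is canonical near $\msp_z$. It is canonical near $\msp_y$ unless $F$ is special.
\end{Lem}

\begin{proof}
We use Theorem \ref{kawamata}. If $g|_{t=0}\neq0$, then $\ord_{E_z}F=1$, and \eqref{normal} and \eqref{crepant} give $\ord_{E_z}\mcM\le1/r$. Otherwise $F$ is covered by rulings, and we intersect with the transform of a general one.

If $F\ni\msp_y$ is not special, the curves $x_0:x_1=\mathrm{const}$ form a free pencil on the transform of $F$ in $Y_y$. They have degree $1$ and meet $E_y$ twice. Hence $\ord_{E_y}\mcM\le1/2$.
\end{proof}

For a special fiber, put
\[
\mu=\ord_{E_y}\mcM-\tfrac12,\qquad\alpha=\mult_\Gamma\mcM.
\]
Let $\mso\in Y_y$ be the point where $E_y\cong\mbP^2$ meets the transform of $\Gamma$. Let $S$ be a general member of the pencil spanned by $x_0,x_1$. By \eqref{eqsp}, its only singularities are an $A_1$ point at $\msp_y$ and an $A_2$ point at $\msp_z$. The fiber of its minimal resolution $\tilde S$ is a cycle of $(-2)$-curves
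\begin{equation}\label{cycle}
\Gamma,\ C_1,\ C_2,\ C_3,\ C_4 .
\end{equation}
Here $C_1$ lies over $\msp_y$, $C_2$ has degree $5/6$, and $C_3,C_4$ lie over $\msp_z$. The section $\sigma_0$ meets $\Gamma$.

\begin{Lem}\label{gamma}
If $F$ is special, then $\mu\le1/5$ and $(1+3\mu)/4\le\alpha\le1$. No nonsingular point of $Y_y$ on the transform of $\Gamma$ is a non-canonical center of $(Y_y,\mcM_{Y_y})$.
\end{Lem}

\begin{proof}
Lemma \ref{singular} gives $\alpha\le1$. The pullback of $\mcM$ to $\tilde S$ is $\mcN+\alpha\Gamma+m_1C_1+m_3C_3+m_4C_4$, with $\mcN$ movable and $m_1=\frac12+\mu$. Intersecting $\mcN$ with $C_1,\dots,C_4$ gives
\[
m_1\ge\alpha/2,\qquad m_1+m_3\le5/6,\qquad m_3\ge\alpha/3,\qquad m_4\ge2\alpha/3 .
\]
Also $0\le(\mcN\cdot\Gamma)=\frac16+2\alpha-m_1-m_4$. Thus $m_1\le\frac16+\frac43\alpha$ and $m_1\le\frac56-\frac13\alpha$, which give the stated bounds. Moreover $(\mcN\cdot\Gamma)\le\frac16+\frac56\alpha\le1$. So $(\tilde S,\Gamma+\mcN)$ is log canonical along $\Gamma$, and inversion of adjunction applies.
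\end{proof}

\begin{Lem}\label{curves}
The center of $G$ on $X'$ is not a curve.
\end{Lem}

\begin{proof}
Otherwise some curve $C\subset F$ has $\mult_C\mcM>1$, so $\deg C<k$. By Lemma \ref{singular}, $\msp_z\notin C$. If $k=2$, then $\deg C=1$, and $C$ maps isomorphically to a line in $P$. If $k=1$, then $F$ is special, $\mu>0$, $\msp_y\in C$ and $\deg C=1/2$. In that case $-K_{Y_y}$ is non-positive on the transform of $C$, so $C$ lies in a member of the pencil spanned by $x_0,x_1$. In both cases we can choose coordinates so that $C=(t=x=z=0)$, where $x$ is a linear form.

Blow up $C$, after first blowing up $\msp_y$ if $k=1$. Let $E_C$ be the exceptional divisor and $\hat F$ the transform of $F$. Put $E=E_C$ if $k=2$, and $E=E_C+\frac12E_y$ if $k=1$. The sections $x$ of $B-E$ and $z$ of $rB-E$ have no common zero on $\hat F$. So $B-E\equiv(1-r)B$ on each component of $(x=0)\cap\hat F$. By Lemma \ref{notbig}, $(B-E)|_{\hat F}$ is not big.

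On the other hand, for small $\eta>0$, the class $B-E$ is the sum of $\eta B$, the transform of $(1-\eta)\mcM$, and an effective exceptional divisor. So it is big on $\hat F$, a contradiction.
\end{proof}

Thus the center of $G$ is a nonsingular point, or else the point $\msp_y$ of a special fiber.

\section{Exclusion of nonsingular points}

\begin{Lem}\label{estimates}
Suppose that the center of $G$ is a nonsingular point $\msq\in X'$.
\begin{enumerate}
\item If $\msq$ is not on a ruling, then $\mult_{\msq}\mcM\le2$, $a>n$ and $j\,e_t\ge4-k/n$.
\item If $k=1$ and $a\le n$, then $e_t\ge5/4$.
\item If $k=1$, then $x_0,x_1$ do not both vanish at $\msq$. Moreover $\nu(x)\le2a$ for each local section $x$ of $B$ not vanishing on $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Note that $\mult_{\msq}\mcM>1$. Let $k=1$. A general member of the pencil spanned by $x_0,x_1$ on a non-special fiber is irreducible and has intersection number $1$ with $\mcM$. Together with Lemma \ref{gamma}, this gives the first part of (3).

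(1) The members of $|jB|$ through $\msq$ have finite base locus on $F$. So $\mult_{\msq}C\le j\deg C$ for all curves $C\subset F$. In particular $\mult_{\msq}F\cdot\mult_{\msq}\mcM\le2$. Hence $F$ is nonsingular at $\msq$ and $a>n$. Now apply Proposition \ref{local}(1) with $\kappa=2$.

(2) Here $F$ is singular at $\msq$. Using $|3B|$ in the same way, we get $\mult_{\msq}\mcM\le3/2$. Proposition \ref{local}(1) gives
\[
\lambda\le\frac12-\frac3{2n},\qquad3\deg Z_t\ge\frac92(1+\lambda)-\frac1n .
\]
Thus $3e_t\ge\frac92-\frac32\lambda-\frac1n\ge\frac{15}4$.

(3) Let $S=(x=0)$ pass through $\msq$. If $\msq$ is not on a ruling, then $\mult_{\msq}S\le2$ and we are done. Otherwise let $L$ be the transform of the ruling, and let $T\subset Y_z$ be the preimage of a general surface through its image in $P\times\mbA^1$. Then $T$ is nonsingular along $L$, $(L^2)_T=-2$, and $S|_T=L+R$ with $(R\cdot L)=2$. So $(T,\frac12S|_T)$ is log canonical at $\msq$.
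\end{proof}

\begin{Prop}\label{degree2}
If $k=2$, then $\Theta=\emptyset$.
\end{Prop}

\begin{proof}
All $e_t$ are positive by Proposition \ref{local}(2) and Lemma \ref{estimates}. Take $t\in\Theta$, and let $\msq$ be the center of $G$. By Lemma \ref{global},
\begin{equation}\label{goal}
e_t+2\theta<(B^3)\quad\text{whenever $-K_V+(l^*-\theta)F$ is nef.}
\end{equation}
If $\msq$ is not on a flopping curve, the global sections of $2B$ vanishing at $\msq$ have no base curve. By Lemma \ref{global}(2) we may then take $\theta=1/(2n)$.

Suppose that $\msq$ is on a ruling, so that $e_t\ge\frac52-\frac2n$. By Condition \ref{cond}, $\msq$ is not on a flopping curve. This contradicts \eqref{goal} if $i=5$. If $i=4$, a ruling contained in $D$ would meet a flopping curve, so $\msq\notin D$. The global sections of $B$ vanishing at $\msq$ then have no horizontal base curve. We may take $\theta=1/n$, and \eqref{goal} fails again.

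So no center lies on a ruling, and $e_t\ge4-2/n$ for all $t\in\Theta$. Now \eqref{goal} forces $i=4$, $\Theta=\{t\}$ and $n=1$, and $\msq$ lies on a flopping curve $\sigma$. Lemma \ref{vanishing} gives $2+2(a-3)<\frac52$, so $a\le3$. Since $a<\nu(\mcM)\le2(a-1)$, we have $a=3$. Hence $G$ is obtained by blowing up $\msq$ and then a curve in the exceptional plane. The transform of $\mcM$ has multiplicity greater than $1$ along this curve, so the curve is a line. Let $\hat X$ be the resulting $3$-fold.

Choose a local section $\phi$ of $2B$ whose tangent plane at $\msq$ corresponds to that line. Then $\nu(\phi)\ge2$. If $\sigma$ is transversal to $(\phi=0)$, we apply Lemma \ref{global}(2) with $\phi$ on $\sigma$, and with global sections on all other curves. This allows $\theta=1/2$, contradicting \eqref{goal}.

So the transform $\Sigma_0\subset\hat X$ of $\sigma$ meets $G$, and it meets no other component of the fiber. Hence $(\mcM_\flat\cdot\Sigma_0)=-3-\varepsilon$. The conormal bundle of $\sigma$ has degree $2$ and is a quotient of $\mcO(1)\oplus\mcO^2$. So that of $\Sigma_0$ is ample of degree $5$.

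We construct infinitely near sections $\Sigma_h$ for $h\le3$. Let $\alpha_h\le1$ be the multiplicity of $\mcM_\flat$ along $\Sigma_h$. Suppose that $\Sigma_h$ has ample conormal bundle of degree $5-h$, and that
\[
-(\mcM_\flat\cdot\Sigma_h)>3-\alpha_0-\dots-\alpha_{h-1}\ge3-h .
\]
Restricting to the exceptional divisor over $\Sigma_h$ shows that the left side is at most $\alpha_h$ times the larger degree in the splitting of the conormal bundle. So this bundle is $\mcO(1)\oplus\mcO(4-h)$. For $h\le2$, let $\Sigma_{h+1}$ be the negative section of the exceptional divisor. Its conormal bundle is an extension of $\mcO(3-h)$ by $\mcO(1)$, and $(\mcM_\flat\cdot\Sigma_{h+1})=(\mcM_\flat\cdot\Sigma_h)+\alpha_h$. So the construction continues.

At $h=3$ we get $\alpha_0+\dots+\alpha_3>3$. On a general fiber this gives $2=(\mcM_\flat^2)\ge\sum\alpha_h^2>9/4$, which is absurd.
\end{proof}

This proves Theorem \ref{thm}(b) for $k=2$.

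\section{The special fiber}\label{sec:special}

In this section $k=1$. In the first two lemmas, $F$ is special and the center of $G$ is $\msp_y$. Thus $0<\mu\le1/5$. We put $Y=Y_y$ and $E=E_y$.

\begin{Lem}\label{lines}
The system $\mcM_Y$ has multiplicity at most $1$ along every curve in $E$.
\end{Lem}

\begin{proof}
The restriction $\mcM_Y|_E$ has degree $1+2\mu<2$, so a curve of multiplicity greater than $1$ is a line. The rest of $\mcM_Y|_E$ has degree less than $2\mu\le\alpha$, so the line passes through $\mso$. Choose coordinates $x,x'$ in place of $x_0,x_1$ so that it is $(x=0)$. Its blowup defines the monomial valuation $\nu'$ at $\msp_y$ with weights $\frac12(3,1,1)$ on $(x,x',z)$. This valuation has discrepancy $3/2$, and $\nu'(\mcM)>3/2$.

\smallskip
\emph{Case 1: $x$ is not proportional to $\ell$ at $t=0$.} We work locally over the base. Let $\hat Y\to X'$ be the weighted blowup defined by $\nu'$. Since $\nu'(t)=1$, both $x$ and $tx'$ are sections of $-K_{\hat Y}$. Let $T$ be a general member of the pencil they span. It has Du Val singularities. The fiber of its minimal resolution $\tilde T$ is a cycle as in \eqref{cycle}, except that $C_2$ may break into two curves.

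The pair $(\hat Y,T)$ is plt, and averaging two such surfaces gives a klt pair with trivial log canonical class and relatively big boundary. So $-K_{\hat Y}$ has a relative ample model $U$. The map $\hat Y\dashrightarrow U$ is small, because $-K_{\hat Y}$ lies strictly between the movable classes $B$ and $\mcM_{\hat Y}$. The pair $(U,T_U)$ is crepant to $(X',T)$. By adjunction, $T_U$ is a contraction of $\tilde T$, and $U$ is nonsingular at the generic point of each curve in $T_U$.

The section $tx'$ induces on $\tilde T$ an effective, relatively nef divisor $\sigma_0+\sum s_CC$ with $s_{C_1}=0$. It vanishes on the transform of $F$, which meets the ample divisor $T_U$ in a curve. Hence some $s_C\ge1$. By nefness, the sequence of coefficients along $C_1,\dots,C_4,\Gamma$ is convex. Thus $s_\Gamma\ge1$ and $s_\Gamma>s_{C_4}$. The degree on $\Gamma$ is then $1+s_{C_4}-2s_\Gamma<0$, a contradiction.

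\smallskip
\emph{Case 2: $x=\ell$.} We show that a local section of $NB$ with $\nu'>3N/2$ is divisible by $t$. This contradicts the movability of $\mcM$.

Give $x,x',y,z$ the weights $\frac32,\frac12,0,\frac12$. Let $\beta_2,\beta_3,\beta_4,\beta_6$ be the coefficients of the pure powers of $x'$ in $h_2,g_3,h_4,h_6$ at $t=0$. They are not all zero, since $F$ is irreducible. We present the anticanonical ring as follows.
\begin{itemize}
\item If $\beta_2\ne0$, then $\nu'(t)=1$. Adjoin $w=c_1ty+h_2$, of degree $2$ and weight $2$, and substitute it in \eqref{eqsp}. Modulo $y$, the initial forms of the two relations are $\beta_2x'^2$ and $z(c_0tz+\beta_3x'^3)$.
\item If $\beta_2=0\ne\beta_3$, then $\nu'(t)=2$. Modulo $y$, the initial form of \eqref{eqsp} is $\beta_3x'^3z$.
\item If $\beta_2=\beta_3=0$, then $\nu'(t)=2$. Adjoin $w=c_1ty^2+xz+h_2y+h_4$, of degree $4$ and weight $3$. Modulo $y$, the initial forms are $xz+\beta_4x'^4$ and $c_0tz^2+\beta xx'^2z+\beta_6x'^6$ for some $\beta\in\mbC$.
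\end{itemize}
In each case the initial forms and $y$ form a regular sequence. After inverting $y$, the initial forms eliminate $t$ and $w$. They therefore define a domain, which is the graded ring of $\nu'$. So every section can be written using monomials of weight at least its value. A monomial of degree $N$ without $t$ has weight at most $3N/2$, and the assertion follows.
\end{proof}

\begin{Lem}\label{special}
If $G=E$, then $e_t\ge-1/4$. If $G\neq E$, then $e_t\ge7/6$.
\end{Lem}

\begin{proof}
Put $\tau=\nu(E)/n\le1$. Write $Z_Y=Z'+Z_E$, where $Z'$ is the transform of $Z_t$ and $Z_E$ is a curve of degree $d_E$ in the plane $E$. Intersecting $\mcM_Y^2$ with $E$ gives
\begin{equation}\label{onE}
(1+2\mu)^2=\tau+(E\cdot Z')-2d_E .
\end{equation}
The transform of $\Gamma$ meets $E$ once, and $1=6\deg\Gamma$. The transform of any other curve $C\subset F$ meets $E$ at most $2\deg C$ times, since it is not a base curve of the pencil spanned by $x_0,x_1$.

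If $G=E$, then $\tau=1$ and $\lambda=\mu$. By \eqref{onE}, $e_t\ge\frac23(\mu+\mu^2)-2\mu\ge-\frac6{25}$.

Suppose that $G\ne E$. By \eqref{crepant}, $\lambda>\mu$, so $\lambda_Y=\lambda-\mu\tau>0$. By Lemmas \ref{gamma} and \ref{lines}, the center of $G$ on $Y$ is a point $\msq\in E$ other than $\mso$. We have $\mult_{\msq}Z_E\le d_E$, and the multiplicity of a component of $Z'$ at $\msq$ is at most its intersection number with $E$. As $\Gamma$ misses $\msq$, equation \eqref{onE} gives
\[
\mult_{\msq}Z_Y\le3\deg Z_t-\tfrac12\bigl((1+2\mu)^2-\tau\bigr).
\]
Apply Proposition \ref{local}(1) with $\kappa=7/5$. Using $2\mu^2-4\mu\ge-\frac{18}{25}$, we obtain
\begin{equation}\label{three}
3e_t\ge\frac{49}{10}-\frac{18}{25}+\frac{1-\tau}2-\frac{11}{10}\lambda_Y-\frac1n .
\end{equation}

We claim that $a_Y\le2n$. The direct image of $\mcO_{X'}(B)$ on $\mbP^1$ has rank $2$ and degree at most $1$. That of $\mcO_V(-K_V)$ has degree at least $-2$ by Lemma \ref{vanishing}. At each point of $\Theta$, choose a local basis $x,x'$ of the first bundle such that $t^cx,t^{c'}x'$ is a basis of the second. Then
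\[
cn\ge a-\nu(x),\qquad c'n\ge a-\nu(x'),
\]
and the numbers $c+c'$ add up to at most $3$. At the points with nonsingular center, $c+c'\ge0$ by Lemma \ref{estimates}(3). At the present point, the surfaces $(x=0)$ and $(x'=0)$ have nonsingular transforms on $Y$ along $E$, and one of them, say the first, misses $\msq$. So $c\ge a_Y/n$ and $c'\ge1$. This proves the claim.

We have $\nu(\mcM_Y)\le\frac75(a_Y-1)$ by Proposition \ref{local}. We also have $\nu(\mcM_Y)\le\frac75(a_Y+1-\tau n)$, because $(Y,E+\frac57\mcM_Y)$ is log canonical along $E$. Averaging these with weights $\frac56$ and $\frac16$ gives
\[
\lambda_Y\le\frac45-\frac{14}{15n}-\frac7{30}\tau .
\]
Substituting in \eqref{three}, we get $3e_t\ge\frac{33}{10}+\frac{1-\tau}2+\frac\tau4>\frac72$.
\end{proof}

\begin{Prop}\label{degree1}
Either $\Theta=\emptyset$, or $\Theta$ consists of the point under the special fiber and $G=E_y$.
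\end{Prop}

\begin{proof}
Suppose that, for some $t\in\Theta$, the center of $G$ is a nonsingular point $\msq$. Put $\theta=1/(2n)$ if $a>n$, and $\theta=0$ otherwise.

We check that $-K_V+(l^*-\theta)F$ is nef. We may assume $a>n$. Then $l^*-\theta\ge1$, so by Lemma \ref{vanishing} only $\sigma_0$ matters. Take a global section $\phi$ of $2B$ not vanishing on $\sigma_0$, and a local section $x$ of $B$ not vanishing at $\msq$. Subtracting a multiple of $x^2$ makes $\phi$ vanish at $\msq$ and does not change it on $\sigma_0$. So Lemma \ref{global}(2) applies.

By Proposition \ref{local}(2) and Lemma \ref{estimates}, $e_t+\theta\ge7/6$, and $e_t+\theta\ge2$ if the fiber does not contain $\msp_z$. All other terms of $\sum e_t$ are positive, except possibly one which belongs to the special fiber and is at least $-1/4$. If that term occurs and $i=11$, then $\msp_z$ lies in the special fiber, so $e_t+\theta\ge2$. Since $(B^3)=7/6$ for $i=11$ and $(B^3)\le2/3$ otherwise, Lemma \ref{global}(1) is contradicted in every case.

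So $\Theta$ contains at most the point under the special fiber, with center $\msp_y$. Lemmas \ref{global} and \ref{special} then give $G=E_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b) for $k=1$]
We may assume that the second case of Proposition \ref{degree1} holds. If $i=12$, Lemma \ref{elliptic} shows that $V$ is isomorphic in codimension one to a Kawamata blowup of $X$. So the link ends at $X$. If $i=13$, then $\iota(|F|)$ is a second movable pencil on $V$ which is not big. By $(*)$, the link ends at a model.

We show that $i=11$ does not occur. The local pencil is spanned by $v$ and a global coordinate $x$. Both vanish along $G=E_y$ to order $a=1/2$, so they are local sections of $-K_V$.

We claim that this pencil has no base curve in $G$. Let $S$ and $S'$ be general members. The pair $(V,S_V)$ is crepant to $(X',S)$, so $S_V$ is a contraction of $\tilde S$. A base curve would thus be one of the curves \eqref{cycle}. Locally over the base, $\mcM-\lambda F-S'$ on $X'$ and $\mcM_V-S'_V$ on $V$ are the $\mbQ$-divisors of the same function. As $\mcM_V$ is free, the restriction of this function to $S$ would have order at most $-1$ along a base curve. But $\lambda=\mu$, and in the notation of Lemma \ref{gamma} its orders along the five curves are
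\[
\alpha-1-\mu,\qquad0,\qquad-\mu,\qquad m_3-\tfrac13-\mu,\qquad m_4-\tfrac23-\mu .
\]
All of them exceed $-1$, which proves the claim.

Hence $x$ cuts out a multiple of $\sigma_0$ on $D_V\sim-K_V-F$. By Lemmas \ref{volume} and \ref{special}, its self-intersection number is
\[
(-K_V)^3-1\le\tfrac76+\tfrac14-\tfrac12-1<0 .
\]
So $-K_V$ is not big on $D_V$ by Lemma \ref{notbig}. This contradicts \eqref{ample}.
\end{proof}

\section{Maximal centers on $X$}\label{sec:X}

By \cite[Sections 6 and 7]{Ok1}, no curve and no nonsingular point of $X$ is a maximal center, with one possible exception. For $i=11$, the argument there uses a generality assumption at the points of $(\xi_0=\xi_1=0)$. The next lemma replaces it.

\begin{Lem}\label{eleven}
Let $i=11$, and let $\mcM\equiv A$ be a movable system which is canonical at $\msp$. Then no point $\msq\ne\msp$ of $(\xi_0=\xi_1=0)$ is a non-canonical center of $(X,\mcM)$.
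\end{Lem}

\begin{proof}
Let $E\subset Y$ be the Kawamata blowup of $\msp$, and put $m=\ord_E\mcM\le1/5$. The point $\msq$ lies on a curve $\sigma\subset Y$ which is flopped in the link to $X'$. This curve corresponds to a base point of the pencil spanned by $\Phi_0,\Phi_1$ on $\mbP(1,2,3)$. The two curves are not both singular there. Otherwise the Jacobian matrix of $X$ along $\sigma$ would reduce to a $2\times2$ matrix $uI+\mathrm{const}$, which drops rank for some $u$.

After a general linear change of $\xi_0,\xi_1$, let $T\subset Y$ be the transform of $(\xi_1=0)$. By the above, $T$ is nonsingular at $\msq$, and the curve $C=(\xi_0=0)$ on the del Pezzo surface $(\xi_1=\Phi_1=0)$ is nonsingular. The surface $T$ is the blowup of the subscheme $(\Phi_0=0)$ of $C$, and $E\cap T$ is the transform of $C$. Hence $-1\le(\sigma^2)_T<0$ and $(E\cdot\sigma)=1$.

Write $\mcM_Y|_T=\beta\sigma+R$ with $\sigma\not\subset R$. Since $E\cap T$ moves, $\beta\le(\mcM_Y\cdot E\cdot T)=5m\le1$. Then
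\[
(R\cdot\sigma)\le\tfrac15-m+\beta\le\tfrac15+4m\le1 .
\]
So $(T,\sigma+R)$ is log canonical at $\msq$, and inversion of adjunction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(a)]
If $(X,\mcM)$ is not canonical at a distinguished point, we take the link to the fibration attached to it, which is a model by Lemma \ref{swap}. Otherwise, by the results just quoted and Lemma \ref{eleven}, we have $i=12$ and a point of type $\frac12(1,1,1)$ is a maximal center of $\mcM$. It is the point $\msp_y$ of a fiber $F$ of $X'$, which we may take to be $(w_0=0)$.

Suppose that $F$ is not special, that is, $z^2$ appears in $\Phi_0$. Eliminate $z^2$ from the second equation of $X$. After a change of coordinates, the equations become
\[
\xi_1^2\xi_0+\xi_1q_4+z^2+q_6=\xi_1u+zq_3+q'_6=0,
\]
where the $q$'s are forms in $x_0,x_1,\xi_0,u$. This is the normal form of \cite[Section 5.1]{Ok1}. It is shown there that, if the point is a maximal center, the link from it is a quadratic involution of $X$.

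Suppose that $F$ is special, so that this normal form is not available. The Kawamata blowup of $\msp_y$ is a maximal extraction, so it starts a Sarkisov link. By Lemma \ref{elliptic}(1), the pencil $\iota(|F|)$ on this blowup is movable and not big. By $(*)$, the link ends at a fibration whose generic fiber is birational, hence isomorphic, to that of $X'$.
\end{proof}

This completes the proofs of Theorems \ref{thm} and \ref{main}.

\end{document}
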